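\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}

\title{A short proof of a Ramsey-type result for geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mubayi and Suk proved that if the pairs of $2^{8qn^2\log(qn)}$ points in general position in the plane are colored with $q$ colors, then some $n$ of the points are in convex position and span only one color. We give a short proof by a single pigeonhole argument. It needs no line arrangements, no partial orders and no appeal to Dilworth's theorem, and it remains valid when the orientations of the triples are replaced by an arbitrary coloring.
\end{abstract}

\section{Introduction}

Two basic problems of Ramsey theory, one on points and one on graphs, were treated side by side by Erd\H os and Szekeres \cite{es} in 1935. The first is due to Esther Klein.

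\begin{problem}
\label{esn}
Find the least $f(n)$ such that among any $f(n)$ points in general position\footnote{That is, with no three on a line.} in the plane, some $n$ are in convex position.
\end{problem}

\noindent Erd\H os and Szekeres \cite{es,es2} proved that
\begin{equation}
\label{f}
2^{n-2}+1\le f(n)\le \binom{2n-4}{n-2}+1,
\end{equation}
and Suk \cite{suk} later showed that $f(n)=2^{n+o(n)}$. The second problem concerns edge colorings.

\begin{problem}
\label{rn}
Find the least $r(K_n;q)$ such that a complete graph on that many vertices has a monochromatic $K_n$ whenever its edges are colored with $q$ colors.
\end{problem}

\noindent For $q\ge2$ and $n\ge3$, the classical bounds are $2^{n/2}<r(K_n;q)\le q^{qn}$ \cite{erdos,es}. See \cite{morris} for recent progress.

Mubayi and Suk \cite{ms} asked for a set that meets the demands of Problems \ref{esn} and \ref{rn} at once. A \emph{complete geometric graph} consists of a finite planar point set in general position, together with all segments between its points. When these edges are colored, we call a set of points \emph{monochromatic} if all the edges it spans have the same color.

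\begin{problem}
\label{georam}
Find the least $g(K_n;q)$ such that a complete geometric graph on that many vertices has a monochromatic set of $n$ points in convex position whenever its edges are colored with $q$ colors.
\end{problem}

Solving the two problems one after the other gives $g(K_n;q)\le f(r(K_n;q))$, which is doubly exponential in $n$. The main theorem of Mubayi and Suk \cite[Theorem 1.4]{ms} brings this down to $2^{8qn^2\log(qn)}$, and also gives an exponential lower bound. We know of no other proof of their upper bound in the literature. We prove the theorem in the following form.

\begin{theorem}
\label{main}
For all $n\ge2$ and $q\ge1$,
$$2^{q(n-2)}<g(K_n;q)\le (qn^2)^{qn^2}\le 2^{2qn^2\log(qn)}.$$
\end{theorem}

The lower bound is printed as $2^{q(n-1)}$ in the arXiv version of \cite{ms}, and in that form it is false: every triangle is convex, so $g(K_3;2)=r(K_3;2)=6<16$. The slip comes from quoting (\ref{f}) with $2^{n-1}$ in place of $2^{n-2}$. What their construction yields is $2^{q(n-2)}$, and we repeat it for completeness.

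Our contribution is the proof of the upper bound. Like the one in \cite{ms}, it starts from the usual proof of Ramsey's theorem: remove the leftmost point, keep a large class of the others, and repeat. Mubayi and Suk cut each class out of a line arrangement, so that the line through any two removed points has all later points on one side. They then pass to a monochromatic subsequence, define two partial orders on it, and find a convex set by Dilworth's theorem. We neither build this structure nor extract anything from it. Each class is defined by a label, and we observe that no label can be used twice.

The ingredients are classical. Labeling by the lengths of the longest sequences of two kinds is Seidenberg's proof \cite{seid} of the monotone subsequence theorem. Such labels were placed on pairs by Fox, Pach, Sudakov and Suk \cite{fpss} and by Moshkovitz and Shapira \cite{mosh}, and the count of steps is as in Schur's argument \cite{schur}. These labels do not apply directly to Problem \ref{georam}, since a point that extends a monochromatic convex chain may be joined to its early vertices in the wrong colors. The new step is to \emph{compute the labels using only the points already removed}. Each of these sees all remaining points in one color, so the difficulty does not arise.

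Throughout, $\log$ denotes the binary logarithm.

\section{Proof of Theorem \ref{main}}

After a rotation, we may assume that the points have distinct $x$-coordinates. A sequence of two or more points, listed from left to right, is a \emph{cup} if the slopes between consecutive points increase, and a \emph{cap} if they decrease. Cups and caps are in convex position. Two points form both a cup and a cap, and three points in general position form one or the other.

\medskip

\noindent\textbf{Proof of Theorem \ref{main}.} For the upper bound, put $m=qn^2$. Let $\chi$ be a $q$-coloring of the edges of a complete geometric graph with vertex set $V\neq\emptyset$, and suppose that there is no monochromatic cup or cap with $n$ points. We show that $|V|<m^m$.

Start with $S_1=V$. As long as $|S_t|\ge2$, let $p_t$ be the leftmost point of $S_t$, and give every other point $v\in S_t$ the label $(c,a,b)$, where
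\begin{itemize}
\item $c=\chi(p_tv)$, and
\item $a$ (respectively $b$) is the largest size of a monochromatic cup (respectively cap) that is contained in $\{p_1,\ldots,p_t,v\}$ and ends with $p_t,v$.
\end{itemize}
Let $\lambda_t$ be a most frequent label at this step, and let $S_{t+1}$ be the set of points that receive it. Since $2\le a,b<n$, there are fewer than $m$ possible labels, so $|S_t|\le 1+(m-1)|S_{t+1}|\le m|S_{t+1}|$.

We claim that \emph{no label is chosen twice}. Suppose that $\lambda_i=\lambda_j=(c,a,b)$ with $i<j$, and take any $v\in S_{j+1}$. By symmetry, assume that $(p_i,p_j,v)$ is a cup. Since $p_j\in S_{i+1}$, there is a cup $C\subseteq\{p_1,\ldots,p_i,p_j\}$ of size $a$ and color $c$ that ends with $p_i,p_j$. Then $C\cup\{v\}$ is a cup ending with $p_j,v$. It also has color $c$: we have $\chi(p_jv)=c$ because $v\in S_{j+1}$, and for each $h\le i$ we have $\chi(p_hv)=\chi(p_hp_j)$ because $v,p_j\in S_{h+1}$. This cup has $a+1$ points, although $v$ received the label $(c,a,b)$ at step $j$. This contradiction proves the claim.

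The process therefore reaches a single point in fewer than $m$ steps, and each step divides the number of points by at most $m$. Hence $|V|<m^m$, which proves the upper bound.

\medskip

For the lower bound we follow \cite{ms}. By (\ref{f}), there is a set $X$ of $2^{n-2}$ points in general position with no $n$ in convex position. This settles $q=1$. Given an example $Y$ with $q-1$ colors and $2^{(q-1)(n-2)}$ points, replace each point of $Y$ by a scaled copy of $X$. Place the copies generically, and make them so small that points from three different copies have the same orientation as the points they replace. Edges inside a copy get color $q$, and the other edges inherit their colors from $Y$. A set of color $q$ lies inside one copy of $X$. A set of any other color meets each copy at most once, so it has the same orientations as a monochromatic subset of $Y$. Since orientations determine convex position, these $2^{q(n-2)}$ points contain no monochromatic $n$-set in convex position. \hfill$\square$

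\section{Concluding remarks}

For fixed $q\geq 2$, the gap between $2^{\Omega(n)}$ and $2^{O(n^2\log n)}$ remains. We end with two variations on the proof.

\medskip

\noindent\textbf{A smaller constant.} As in \cite[Theorem 2.1]{fpss}, one entry of the label can be dropped. Use only $(c,b)$, so that $|S_t|\le qn|S_{t+1}|$. The proof of the claim now shows that if $\lambda_i=\lambda_j$ with $i<j$ and $v\in S_{j+1}$, then $(p_i,p_j,v)$ is not a cap, and hence is a cup. If one label were chosen at steps $t_1<\cdots<t_{n-1}$, then $p_{t_1},\ldots,p_{t_{n-1}}$ and any point of $S_{t_{n-1}+1}$ would form a monochromatic cup with $n$ points. So there are at most $q(n-2)^2$ steps, and
$$g(K_n;q)\le 2^{qn^2\log(qn)}.$$

\medskip

\noindent\textbf{Arbitrary colorings of triples.} To find a monochromatic cup or cap, we used only that every triple is of one of two kinds. Suppose instead that $V$ is any linearly ordered set, with its pairs colored by $q$ colors and its triples by $k$ colors. Replace cups and caps by increasing sequences whose consecutive triples all have a given color, and use labels $(c,a_1,\ldots,a_k)$. The same proof shows that if $|V|\ge m^m$, where $m=qn^k$, then there are $v_1<\cdots<v_n$ such that all pairs $v_iv_j$ have one color and all triples $v_iv_{i+1}v_{i+2}$ have one color.

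\end{document}
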